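\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cen}[1]{\langle #1\rangle}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the central limit theorem for\\ bulk eigenvalues of sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Y.~He states that the bulk eigenvalues of a sparse random matrix, such as the adjacency matrix of a sparse Erd\H{o}s--R\'enyi graph, are asymptotically Gaussian and completely correlated away from $0$. We deduce it from the local semicircle law by one application of the Efron--Stein inequality to the argument of the characteristic polynomial. No cumulant expansion is used. The proof reaches eigenvalues closer to $0$ than the original one, and it also gives the central limit theorem for the eigenvalue counting function.
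\end{abstract}

\section{Introduction and statements of results}

Take an Erd\H{o}s--R\'enyi graph $\mathcal G(N,p)$, with loops allowed, and write $\mathcal A$ for its adjacency matrix. The entries of $\mathcal A$ on and above the diagonal are independent Bernoulli variables with mean $p$. Put
\[
A:=\frac{\mathcal A}{\sqrt{Np(1-p)}}\,,\qquad q:=\sqrt{Np}\,.
\]
When $q$ is a power of $N$ below $\sqrt N$, the matrix $A$ belongs to the following class, which is the one treated in \cite{He}.

\begin{definition}[Sparse matrix]\label{def}
Let $q=N^\beta$, with $\beta\in(0,1/2)$ fixed. We call a real symmetric $N\times N$ random matrix $H$ \emph{sparse} if
\begin{enumerate}
\item[(i)] the entries $H_{ij}$ with $i\le j$ are independent;
\item[(ii)] the entries $H_{ij}$ with $i\neq j$ share one law;
\item[(iii)] $\E H_{ij}=0$ and $\E H_{ij}^2=(1+O(\delta_{ij}))/N$;
\item[(iv)] $\E|H_{ij}|^k\le C_k/(Nq^{k-2})$ for each $k\ge3$.
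\end{enumerate}
Given any deterministic $f\ge0$, we set $A:=H+f\mathbf e\mathbf e^*$ with $\mathbf e:=N^{-1/2}(1,\dots,1)^*$, and we list the eigenvalues of $A$ as $\lambda_1\le\dots\le\lambda_N$.
\end{definition}

Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY1} proved that the spectrum of $A$ follows the semicircle law down to almost microscopic scales. We write $\varrho$, $F$ and $\gamma_i$ for the density, distribution function and quantiles of that law:
\[
\varrho(x):=\frac1{2\pi}\sqrt{(4-x^2)_+}\,,\qquad F(x):=\int_{-\infty}^x\varrho(t)\,\dd t\,,\qquad NF(\gamma_i)=i-\frac12\,.
\]
The local statistics of $A$ in the bulk are those of the Gaussian Orthogonal Ensemble \cite{EKYY2,HLY15}; see \cite{HeKn} for graphs of polylogarithmic degree.

The position of a single eigenvalue, however, does feel the sparsity. For Wigner matrices, a bulk eigenvalue has Gaussian fluctuations of size $\sqrt{\log N}/N$ \cite{G,O,BM,LS}. He \cite{He} showed that for sparse matrices the size is $1/(\sqrt Nq)$, and that one Gaussian variable moves all the eigenvalues. The purpose of this note is to give a short proof of his theorem. We assume that
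\begin{equation}\label{strict}
\E H_{12}^4\asymp\frac1{Nq^2}\,,
\end{equation}
and we put $\zeta:=\min\{\beta,1/2-\beta\}$.

\begin{theorem}[Main result]\label{main}
Fix $\tau>0$ and $c\in(0,\zeta/3)$. Let
\[
X_i:=\frac{\lambda_i-\E\lambda_i}{\gamma_i\sqrt{\frac12\E H_{12}^4}}\,,\qquad
\mathcal I:=\bigl\{i\in\mathbb N:\ \tau N\le i\le(1-\tau)N,\ |i-N/2|\ge N^{1-c}\bigr\}\,.
\]
If $k$ is fixed and $i_1,\dots,i_k\in\mathcal I$, then
\[
(X_{i_1},\dots,X_{i_k})\tod\mathcal N_k(\mathbf 0,\mathcal J)\,,
\]
where every entry of the covariance matrix $\mathcal J$ equals $1$. If instead $i/N\to1/2$, then $(\lambda_i-\E\lambda_i)/\sqrt{\E H_{12}^4}\tod0$.
\end{theorem}

The case $c=\zeta/17$ is \cite[Theorem 1.2]{He}. That paper assumes matching lower bounds for all the moments in (iv), and in particular \eqref{strict}. Its companion result \cite[Theorem 1.3]{He} on the counting function $\Sigma(E):=|\{i:\lambda_i\le E\}|$ comes out of the same argument.

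\begin{theorem}\label{count}
Fix $\tau>0$ and $c\in(0,\zeta/3)$. If $N^{-c}\le|E|\le2-\tau$, then
\[
\frac{\Sigma(E)-\E\Sigma(E)}{\sigma(E)}\tod\mathcal N(0,1)\,,\qquad \sigma(E):=NE\varrho(E)\sqrt{\tfrac12\E H_{12}^4}\,.
\]
If instead $E\to0$, then $\frac q{\sqrt N}(\Sigma(E)-\E\Sigma(E))\tod0$.
\end{theorem}

The variable behind both theorems is $\tr H^2$. Its role was discovered at the spectral edge by Huang, Landon and Yau \cite{HLY}. In \cite{He} it is isolated by computing all moments of the trace of the Green function. Each cumulant expansion gains only a power of $q$, while the target precision contains a factor $N^{-1/2}$. The expansions must therefore be iterated an unbounded number of times as $\beta\to0$, over general classes of polynomials in Green function entries. The later works \cite{HK,Lee,HY}, which reach the edge, also rest on recursive cumulant expansions.

Here the factor $N^{-1/2}$ comes from independence. We work with the argument of $\det(H-z)$, which is the counting function smoothed on the scale $\eta=\im z$.
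\begin{itemize}
\item Removing row and column $k$ changes this argument by exactly $\arg G_{kk}$, where $G=(H-z)^{-1}$. To first order, the random part of this change is a multiple of the change in $\tr H^2$. The Efron--Stein inequality then bounds what is left by $\sqrt N/q^2+\eta^{-1/2}$.
\item By the local law, undoing the smoothing costs $N\eta/q^2$.
\end{itemize}
All these errors are below the fluctuation scale $\sqrt N/q$ of the counting function when $q^2/N\ll\eta\ll q/\sqrt N$. Such an $\eta$ exists precisely because $q\ll\sqrt N$.

The tools are classical. Row-by-row variance bounds are standard for linear statistics \cite{BS,Sh}; for sparse matrices, the global statistics were analysed by Shcherbina and Tirozzi \cite{ST}. Regularizing a log-determinant by moving off the real axis is also familiar, see e.g.\ \cite{BM}. We undo the smoothing with Pleijel's inequality \cite{P}, which was combined with local laws in \cite{ES}. Our contribution is the observation that these tools suffice, once they are applied to $\arg\det(H-z)$ in the above window of scales. The only random matrix result we use is the local law of \cite{EKYY1}, which is also an input of \cite{He}. Our error bounds are in $L^2$, and we do not revisit the high-moment estimates or the mesoscopic limit theorem of \cite{He}.

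Section \ref{sec2} lists the tools. Section \ref{sec3} derives both theorems from a variance bound, Proposition \ref{key}, which is proved in Section \ref{sec4}. Appendix \ref{app} checks that the local law tolerates the slightly more general normalization of Definition \ref{def}. This routine point is also needed in \cite{He}, and it does not arise for the Erd\H{o}s--R\'enyi matrix above.

\subsection*{Conventions}
All limits are taken as $N\to\infty$, and $N$ is assumed large. Anything not declared fixed may depend on $N$. Constants may depend on $\beta$, $\tau$ and the constants in our assumptions, but not on $f$. The notation $a\asymp b$ means $a=O(b)$ and $b=O(a)$. We use the principal branches of $\arg$ and $\log$.

\section{Preliminaries}\label{sec2}

For a random variable $X$ we write $\cen X:=X-\E X$ and $\|X\|_p:=(\E|X|^p)^{1/p}$. For a matrix $M$ we write $\ul M:=N^{-1}\tr M$. Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $H$. Since $A-H$ is nonnegative of rank at most one,
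\begin{equation}\label{interlace}
\mu_1\le\lambda_1\le\mu_2\le\dots\le\mu_N\le\lambda_N\,.
\end{equation}
For $z=E+\ii\eta$ with $\eta>0$, let $G=G(z):=(H-z)^{-1}$ and $m=m(z):=\int\varrho(x)(x-z)^{-1}\dd x$. We use the domain
\[
\mathbf S:=\{E+\ii\eta:\ |E|\le3,\ N^{-1+\zeta/2}\le\eta\le1\}\,.
\]
The formula $m=(-z+\sqrt{z^2-4})/2$ shows that $|m|\le1$, that $|m|\asymp1$ on $\mathbf S$, and that
\begin{equation}\label{m2}
\im(m^2)=-\pi E\varrho(E)+O(\eta)\qquad\text{for }|E|\le2-\tau,\ \eta\le1\,.
\end{equation}

\begin{definition}[Stochastic domination]
An event has \emph{very high probability} if its complement has probability $O(N^{-D})$ for every fixed $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\varepsilon Y$ with very high probability for every fixed $\varepsilon>0$. Such bounds are always uniform in indices and spectral parameters. We say that they hold \emph{simultaneously} if one event works for all values of the parameters.
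\end{definition}

For example, $H_{ij}\prec1/q$ by (iv). If $X\prec Y$, $\|X\|_4\le N^C$ and $\|Y\|_2\ge N^{-C}$, then $\|X\|_2\prec\|Y\|_2$, by the Cauchy--Schwarz inequality on the exceptional event. We use this without comment; each variable to which we apply it is bounded by a fixed power of $N+\tr H^2$.

\begin{theorem}[Local semicircle law, {\cite[Theorem 2.8]{EKYY1}}]\label{law}
Let $H$ be a sparse matrix and put $\kappa:=\bigl||E|-2\bigr|$. Simultaneously for $z=E+\ii\eta\in\mathbf S$,
\begin{align}
\max_{i,j}|G_{ij}-m\delta_{ij}|&\prec\frac1q+\frac1{\sqrt{N\eta}}\,,\label{entry}\\
\ul G-m&\prec\min\Bigl\{\frac1q,\frac1{q^2\sqrt{\kappa+\eta}}\Bigr\}+\frac1{N\eta}\,.\label{avg}
\end{align}
\end{theorem}

In \cite{EKYY1} this is stated with $\E H_{ii}^2=1/N$ and $C_k=C^k$; see Appendix \ref{app}.

Let $H^{(k)}$ be $H$ with row and column $k$ deleted. Put $R:=(H^{(k)}-z)^{-1}$ and $h:=(H_{jk})_{j\ne k}$. The Schur complement formulas and the Ward identity read
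\begin{equation}\label{schur}
\frac1{G_{kk}}=H_{kk}-z-h^*Rh\,,\qquad R_{ij}=G_{ij}-\frac{G_{ik}G_{kj}}{G_{kk}}\,,\qquad\sum_j|R_{ij}|^2=\frac{\im R_{ii}}\eta\,.
\end{equation}

\begin{lemma}[Efron--Stein inequality]\label{ES}
Let $Y$ be a function of $H$, and for each $k$ let $Y_k$ be a function of $H^{(k)}$, all real and square integrable. Then $\|\cen Y\|_2^2\le\sum_{k=1}^N\|Y-Y_k\|_2^2$.
\end{lemma}

\begin{proof}
The blocks $(H_{jk})_{j\le k}$, $k=1,\dots,N$, are independent, and $Y_k$ does not depend on the $k$th block. So this is the usual Efron--Stein inequality \cite[Theorem 3.1]{BLM}.
\end{proof}

\begin{lemma}\label{Z}
We have $\|\cen{\tr H^2}\|_2=O(\sqrt N/q)$ and
\[
Z:=\frac{\cen{\ul{H^2}}}{\sqrt{2\E H_{12}^4}}\tod\mathcal N(0,1)\,.
\]
\end{lemma}

\begin{proof}
The terms of $\tr H^2=2\sum_{i<j}H_{ij}^2+\sum_iH_{ii}^2$ are independent. By \eqref{strict}, their variances add up to
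\[
2N(N-1)(\E H_{12}^4-N^{-2})+O(q^{-2})=(2+o(1))N^2\E H_{12}^4\asymp N/q^2\,.
\]
Their fourth central moments add up to $O(N/q^6)=o(N^2/q^4)$, so Lyapunov's theorem applies.
\end{proof}

\section{Proof of main results}\label{sec3}

For $\im z>0$, define the smoothed counting function of $H$ and its semicircular counterpart by
\[
\Theta(z):=-\frac1\pi\sum_{j=1}^N\arg(\mu_j-z)\,,\qquad\Theta_{\rm sc}(z):=-\frac N\pi\int\arg(t-z)\varrho(t)\,\dd t\,,
\]
and let $\Delta:=\Theta-\Theta_{\rm sc}$. The following bound is proved in Section \ref{sec4}.

\begin{proposition}\label{key}
For deterministic $z=E+\ii\eta$ with $|E|\le3$ and $q^2/N\le\eta\le1$,
\[
\Bigl\|\cen{\Theta(z)}-\frac{\im(m^2)}{2\pi}\cen{\tr H^2}\Bigr\|_2\prec\frac{\sqrt N}{q^2}+\frac1{\sqrt\eta}\,.
\]
\end{proposition}

We choose the height $\eta_*$ and the error parameter $\Phi$ as
\[
\eta_*:=\Bigl(\frac{q^2}N\Bigr)^{2/3}\,,\qquad\Phi:=N^{-\zeta/3}\frac{\sqrt N}q\,.
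\]
Since $q\ge N^\zeta$ and $\sqrt N/q\ge N^\zeta$, we have
\begin{equation}\label{scales}
\frac{q^2}N\le\eta_*\le N^{-\zeta}\,,\qquad N^{\zeta/2}\le\frac{N\eta_*}{q^2}=\frac1{\sqrt{\eta_*}}\le\Phi\,,\qquad\frac{\sqrt N}{q^2}\le\Phi\,.
\end{equation}
Thus Proposition \ref{key}, \eqref{m2} and Lemma \ref{Z} give, for deterministic $|E|\le2-\tau$,
\begin{equation}\label{key2}
\Bigl\|\cen{\Theta(E+\ii\eta_*)}+\frac{E\varrho(E)}2\cen{\tr H^2}\Bigr\|_2\prec\Phi\,.
\end{equation}

Next we undo the smoothing. Call $n\in\{0,\dots,N\}$ a \emph{rank} of $x\in\mathbb R$ if $\mu_j\le x$ for $j\le n$ and $\mu_j\ge x$ for $j>n$. Thus $|\{j:\mu_j\le x\}|$ is a rank of $x$, and by \eqref{interlace} the index $i$ is a rank of $\lambda_i$.

\begin{lemma}\label{unsmooth}
Fix $\tau>0$. Simultaneously in $x$, $E$ and all ranks $n$ of $x$,
\begin{align}
n-NF(x)&=\Delta(E+\ii\eta_*)+O_\prec\Bigl(\Phi+\frac{N|x-E|}{q^2}\Bigr)&&\text{if }|x|,|E|\le2-\tau\,,\label{fine}\\
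n-NF(x)&=O_\prec(N/q)&&\text{if }|x|\le3\,.\label{rough}
\end{align}
\end{lemma}

\begin{proof}
Step 1. We begin with Pleijel's inequality. For $t\in\mathbb R$ and $y>0$, let $\theta:=-\arg(t-x-\ii y)\in(0,\pi)$, so that $y/(t-x-\ii y)=\mathrm e^{\ii\theta}\sin\theta$. If $t\ge x$, then $\theta\le\pi/2$ and
\[
|\theta-\sin\theta\cos\theta|=\int_0^\theta2\sin^2u\,\dd u\le\pi\sin^2\theta\,.
\]
If $t\le x$, the same bound for $\pi-\theta$ gives $|\theta-\pi-\sin\theta\cos\theta|\le\pi\sin^2\theta$. Summing over $t=\mu_j$ yields $|\pi\Theta-\pi n-Ny\re\ul G|\le\pi Ny\im\ul G$ at the point $x+\ii y$. We may equally integrate against $N\varrho(t)\dd t$. Hence
\[
|\Theta(x+\ii y)-n|\le2Ny|\ul G(x+\ii y)|\,,\qquad|\Theta_{\rm sc}(x+\ii y)-NF(x)|\le2Ny\,.
\]
Take $y=y_0:=N^{-1+\zeta/2}$. By \eqref{avg} and \eqref{scales}, for $|x|\le3$,
\begin{equation}\label{foot}
n-NF(x)=\Delta(x+\ii y_0)+O_\prec(\Phi)\,.
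\end{equation}

Step 2. Since $\partial_w\log(t-w)=-(t-w)^{-1}$,
\begin{equation}\label{path}
\Delta(E+\ii\eta_*)-\Delta(x+\ii y_0)=\frac N\pi\im\int\bigl(\ul G(w)-m(w)\bigr)\dd w\,,
\end{equation}
where the path runs vertically from $x+\ii y_0$ to $x+\ii\eta_*$, and then horizontally to $E+\ii\eta_*$. If $|x|,|E|\le2-\tau$, then $N(\ul G-m)\prec N/q^2+1/\im w$ along the path, by \eqref{avg}. By \eqref{scales}, the vertical part contributes $O_\prec(N\eta_*/q^2+\log N)=O_\prec(\Phi)$, and the horizontal part contributes $O_\prec(N|x-E|/q^2)$. Together with \eqref{foot}, this is \eqref{fine}.

Step 3. Now let $|x|\le3$ and $E=0$, and use $N(\ul G-m)\prec N/q+1/\im w$ in \eqref{path}. This gives
\[
n-NF(x)=\Delta(\ii\eta_*)+O_\prec(N/q)\,.
\]
The left side is nonnegative for $x=-3$ and nonpositive for $x=3$. Hence $\Delta(\ii\eta_*)\prec N/q$, and \eqref{rough} follows.

We used nothing random except \eqref{avg}, so all these bounds hold simultaneously.
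\end{proof}

\subsection{Proof of Theorem \ref{count}}
Let $|E|\le2-\tau$. By \eqref{interlace}, $\Sigma(E)$ is within $1$ of a rank of $E$. So \eqref{fine} with $x=E$ shows that $\Sigma(E)-\Theta(E+\ii\eta_*)$ is a deterministic number plus $O_\prec(\Phi)$. Recall that $\|\cen X\|_2\le\|X-a\|_2$ for every constant $a$. Hence \eqref{key2} gives
\[
\|\cen{\Sigma(E)}+\sigma(E)Z\|_2\prec\Phi\,.
\]
As $|\sigma(E)|\asymp|E|\sqrt N/q$, both assertions follow from Lemma \ref{Z}. \qed

\subsection{Proof of Theorem \ref{main}}
The theorem is a consequence of the following approximation.

\begin{proposition}\label{eig}
Fix $\tau>0$. For $\tau N\le i\le(1-\tau)N$,
\[
\Bigl\|\lambda_i-\E\lambda_i-\frac{\gamma_i}2\cen{\ul{H^2}}\Bigr\|_2\prec\frac\Phi N=\frac{N^{-\zeta/3}}{\sqrt Nq}\,.
\]
\end{proposition}

\begin{proof}
By \eqref{rough} at $x=\pm3$, only $O_\prec(N/q)$ of the $\mu_j$ lie outside $[-3,3]$. So $|\lambda_i|\le3$ with very high probability, by \eqref{interlace}. Now \eqref{rough} with $(x,n)=(\lambda_i,i)$ gives $F(\lambda_i)-F(\gamma_i)\prec1/q$. Since $\varrho\asymp1$ in a neighbourhood of $\gamma_i$ of fixed size, we get
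\[
\lambda_i-\gamma_i\prec1/q\,,\qquad\text{and hence}\qquad E:=\E\lambda_i=\gamma_i+O_\prec(1/q)\,.
\]
In particular, with very high probability $E$ and $\lambda_i$ lie in $[-2+\tau',2-\tau']$ for some fixed $\tau'>0$, and Taylor's formula gives
\[
F(\lambda_i)=F(E)+\varrho(E)\cen{\lambda_i}+O_\prec(|\cen{\lambda_i}|/q)\,.
\]
Insert this in \eqref{fine}, with $(x,n)=(\lambda_i,i)$. We obtain
\[
N\varrho(E)\cen{\lambda_i}+\Theta(E+\ii\eta_*)=a+O_\prec\bigl(\Phi+N|\cen{\lambda_i}|/q\bigr)\,,
\]
where $a:=i-NF(E)+\Theta_{\rm sc}(E+\ii\eta_*)$ is deterministic. We centre the left side, take $L^2$ norms, use \eqref{key2}, and divide by $N\varrho(E)\asymp N$. The result is
\begin{equation}\label{absorb}
\Bigl\|\cen{\lambda_i}-\frac E2\cen{\ul{H^2}}\Bigr\|_2\prec\frac\Phi N+\frac{\|\cen{\lambda_i}\|_2}q\,.
\end{equation}
By Lemma \ref{Z}, this implies $\|\cen{\lambda_i}\|_2\prec1/(\sqrt Nq)+\|\cen{\lambda_i}\|_2/q$, and so $\|\cen{\lambda_i}\|_2\prec1/(\sqrt Nq)$. The last term of \eqref{absorb} is therefore $O_\prec(1/(\sqrt Nq^2))$, and so is the cost of replacing $E$ by $\gamma_i$. Since $1/(\sqrt Nq^2)\le\Phi/N$, the proof is complete.
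\end{proof}

For $i\in\mathcal I$ we have $|F(\gamma_i)-1/2|\ge N^{-c}/2$, and so $|\gamma_i|\ge N^{-c}$ because $\varrho\le1/\pi$. Proposition \ref{eig} and \eqref{strict} then give
\[
\|X_i-Z\|_2\prec N^{c-\zeta/3}\,.
\]
Hence $(X_{i_1},\dots,X_{i_k})$ has the same limit in distribution as $(Z,\dots,Z)$, which is $\mathcal N_k(\mathbf0,\mathcal J)$ by Lemma \ref{Z}. If $i/N\to1/2$, then $\gamma_i\to0$. In this case $\cen{\lambda_i}/\sqrt{\E H_{12}^4}$ differs from $\gamma_iZ/\sqrt2$ by $o(1)$ in $L^2$, so it tends to $0$. This proves Theorem \ref{main}. \qed

\section{Proof of Proposition \ref{key}}\label{sec4}

We apply Lemma \ref{ES} to
\[
Y:=\pi\Theta(z)-\tfrac12\im(m^2)\tr H^2\,.
\]
Choose an index $k$, recall $R$ and $h$ from \eqref{schur}, and put $B:=R-m$. Because $\eta\ge q^2/N$ and $|m|\asymp1$, the bound \eqref{entry} and the second identity in \eqref{schur} give
\begin{equation}\label{small}
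\frac m{G_{kk}}-1\prec\frac1q\,,\qquad B_{ii}\prec\frac1q\,.
\end{equation}

Step 1. Let $\Theta^{(k)}$ be defined like $\Theta$, using the $N-1$ eigenvalues of $H^{(k)}$. Then
\begin{equation}\label{shift}
\pi\Theta(z)-\pi\Theta^{(k)}(z)=\arg G_{kk}(z)\,.
\end{equation}
Indeed, this holds modulo $2\pi$ by Cramer's rule $G_{kk}=\det(H^{(k)}-z)/\det(H-z)$. Both sides are continuous on the upper half-plane, since $\im G_{kk}>0$ there, and both tend to $\pi/2$ as $z\to\ii\infty$.

Step 2. Both $m$ and $G_{kk}$ have argument in $(0,\pi)$. So by \eqref{small},
\[
\arg G_{kk}-\arg m=-\im\log\frac m{G_{kk}}=-\im\frac m{G_{kk}}+O_\prec(q^{-2})\,.
\]
Substituting $1/G_{kk}=H_{kk}-z-m\,h^*h-h^*Bh$ gives
\begin{equation}\label{taylor}
\arg G_{kk}=\arg m+\im(mz)+\im(m^2)\,h^*h+\im(m\,h^*Bh)-H_{kk}\im m+O_\prec(q^{-2})\,.
\end{equation}
On the other hand, since $H_{kk}^2\prec q^{-2}$,
\begin{equation}\label{trace}
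\tfrac12\tr H^2=\tfrac12\tr(H^{(k)})^2+h^*h+O_\prec(q^{-2})\,.
\end{equation}
When we insert \eqref{shift}--\eqref{trace} in the definition of $Y$, the terms containing $h^*h$ cancel. What remains is
\begin{equation}\label{incr}
Y-Y_k=\im(mQ)-H_{kk}\im m+O_\prec(q^{-2})\,,\qquad Q:=h^*Bh-\frac1N\tr B\,,
\end{equation}
where
\[
Y_k:=\pi\Theta^{(k)}(z)-\tfrac12\im(m^2)\tr(H^{(k)})^2+\arg m+\im(mz)+\frac1N\im(m\tr B)
\]
is a function of $H^{(k)}$.

Step 3. The matrix $B$ is symmetric, so
\[
Q=\sum_i\Bigl(h_i^2-\frac1N\Bigr)B_{ii}+2\sum_{i<j}h_ih_jR_{ij}\,.
\]
The variables $h_i^2-1/N$ and $h_ih_j$, $i<j$, are pairwise orthogonal, and $h$ is independent of $R$. By (iv), \eqref{small} and the Ward identity,
\[
\E|Q|^2\le\frac{C_4}{Nq^2}\sum_i\E|B_{ii}|^2+\frac2{N^2}\sum_i\frac{\E\im R_{ii}}\eta\prec\frac1{q^4}+\frac1{N\eta}\,.
\]
Also $\E H_{kk}^2=O(1/N)$. So \eqref{incr} gives $\|Y-Y_k\|_2^2\prec q^{-4}+(N\eta)^{-1}$, uniformly in $k$. Lemma \ref{ES} now yields $\|\cen Y\|_2^2\prec N/q^4+1/\eta$, which is the claim. \qed

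\appendix
\section{The hypotheses of Theorem \ref{law}}\label{app}

Theorem 2.8 of \cite{EKYY1} gives \eqref{entry} and \eqref{avg}, simultaneously on $\mathbf S$, for real symmetric matrices whose upper-triangular entries are independent and centred, have variance exactly $1/N$, and satisfy (iv) with $C_k=C^k$. The extension to other diagonal variances is noted without proof in \cite[Remark 2.7]{He}. For completeness we deduce the general case from the published one.

Step 1: the constants $C_k$. Suppose that $\E H_{ii}^2=1/N$ for all $i$. Fix $\varepsilon\in(0,\beta)$ and let $q':=N^{-\varepsilon}q$. Define $\widetilde H_{ij}$ by centring $H_{ij}\mathbf 1(|H_{ij}|\le1/q')$ and rescaling it to variance $1/N$. By (iv), no entry is truncated with very high probability, and truncation changes the means and variances by $O(N^{-D})$ for every $D$. Hence $\|H-\widetilde H\|\prec N^{-D}$ for every $D$, and the same holds for the difference of the Green functions on $\mathbf S$. Moreover $|\widetilde H_{ij}|\le2/q'$, so \cite{EKYY1} applies to $\widetilde H$ with parameter $q'$. As $\varepsilon$ is arbitrary, Theorem \ref{law} holds for $H$.

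Step 2: adding a diagonal. Now let $H$ be any sparse matrix. Let $H^{[k]}$ be $H$ with the diagonal entries of index greater than $k$ set to $0$, and let $G^{[k]}$ be its Green function. For $z\in\mathbf S$ put
\[
\Lambda_k:=\max_{i,j}|G^{[k]}_{ij}-m\delta_{ij}|\,,\qquad\Psi:=\frac1q+\frac1{\sqrt{N\eta}}\le2N^{-\zeta/4}\,,
\]
and fix $\varepsilon\in(0,\zeta/8)$. We claim that on the event $\{\Lambda_0\le2N^\varepsilon\Psi\}$,
\begin{equation}\label{diag}
\max_{i,j}|G_{ij}-G^{[0]}_{ij}|\prec\Psi\,,\qquad\tr G-\tr G^{[0]}\prec\frac1\eta\,.
\end{equation}
Condition on $H^{[0]}$ in this event. Let $T$ be the first $k$ with $\Lambda_k>3N^\varepsilon\Psi$, or $N$ if there is none. For $1\le k\le T$ the entries of $G^{[k-1]}$ are bounded by $2$, and the rank-one perturbation formula gives
\[
G^{[k]}_{ij}-G^{[k-1]}_{ij}=-d_k\,G^{[k-1]}_{ik}G^{[k-1]}_{kj}\,,\qquad d_k:=\frac{H_{kk}}{1+H_{kk}G^{[k-1]}_{kk}}=H_{kk}+O_\prec(H_{kk}^2)\,.
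\]
Since $\sum_k\E H_{kk}^{2r}=O(1)$ for each fixed $r\ge1$, all moments of $\sum_kH_{kk}^2$ are bounded. Burkholder's martingale inequality therefore shows that $\sum_{k\le T}d_ka_k\prec a$ whenever $a_k$ is a function of $H^{[k-1]}$, $a$ is deterministic, and $|a_k|\le a$ for $k\le T$.

Apply this with $a_k=G^{[k-1]}_{ik}G^{[k-1]}_{kj}\mathbf 1(k\notin\{i,j\})$, for which $|a_k|\le9N^{2\varepsilon}\Psi^2\le\Psi$. The increments with $k\in\{i,j\}$ are $O_\prec(1/q)$. Thus $G^{[T]}_{ij}-G^{[0]}_{ij}\prec\Psi$. With very high probability this gives $\Lambda_T\le3N^\varepsilon\Psi$, and hence $T=N$. This proves the first bound in \eqref{diag}. For the second, take $a_k=\sum_iG^{[k-1]}_{ik}G^{[k-1]}_{ki}$, which is at most $2/\eta$ in modulus by the Ward identity.

Step 3: comparison. Let $\widehat H$ be $H^{[0]}$ plus an independent diagonal of independent symmetric signs $\pm N^{-1/2}$, and let $\widehat G$ be its Green function. Then $\widehat H$ satisfies Theorem \ref{law} by Step 1, and it satisfies \eqref{diag} by Step 2. So with very high probability, at every point of the grid $\mathbf S\cap N^{-4}(\mathbb Z+\ii\mathbb Z)$,
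\[
\Lambda_0\le2N^\varepsilon\Psi\quad\Longrightarrow\quad\Lambda_0\le N^\varepsilon\Psi\,.
\]
On the line $\eta=1$ the conclusion holds with very high probability, because $\|\widehat G-G^{[0]}\|\le N^{-1/2}\le\Psi$ there. The functions $\Lambda_0$ and $\Psi$ are $O(N^2)$-Lipschitz on $\mathbf S$. Moving down one grid step at a time, we find that the conclusion holds on the whole grid.

Now \eqref{diag} applies to both $H$ and $\widehat H$. It gives $G_{ij}-\widehat G_{ij}\prec\Psi$ and $\ul G-\ul{\widehat G}\prec1/(N\eta)$ simultaneously on the grid, and then on $\mathbf S$ by Lipschitz continuity. Hence $H$ satisfies Theorem \ref{law}. \qed

\end{document}
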